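\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\Mb}{\overline{M}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\np}{\nabla^{\perp}}
\newcommand{\Zb}{\bar Z}
\newcommand{\gb}{\bar\gamma}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{The surfaces with parallel mean curvature vector in an arbitrary analytic Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Abstract: We extend the theorem of Chen and Yau on parallel mean curvature surfaces from real space forms to all real analytic Riemannian manifolds. Such a surface is pseudo-umbilical, or has constant mean curvature in a three-dimensional extrinsic sphere, or is locally determined by finitely many constants. In dimension four the first alternative can be omitted.

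\section{Main theorem}

Let $x:M\to\Mb$ be an immersion of a connected surface into a Riemannian manifold of dimension $n\geq4$. We call it a \emph{PMC surface} if its mean curvature vector $H$ is nonzero and parallel in the normal bundle. It is \emph{pseudo-umbilical} if the shape operator $A_H$ is everywhere a multiple of the identity. An \emph{extrinsic sphere} is an immersed totally umbilical submanifold with parallel mean curvature vector \cite{ny}; we allow this vector to be zero.

Chen \cite{chen} and Yau \cite{yau} (see also Hoffman \cite{hoffman}) proved that a PMC surface in a real space form is either minimal in a totally umbilical hypersurface, hence pseudo-umbilical, or has constant mean curvature in a three-dimensional extrinsic sphere. These surfaces depend on arbitrary functions. In the nonflat two-dimensional complex space forms, Kenmotsu and Zhou \cite{kz}, Hirakawa \cite{hirakawa} and Kenmotsu \cite{ken} found a different picture. By \cite{ken}, a surface of general type is determined by one harmonic function and five constants. The harmonic function can be absorbed into an isothermal coordinate, and only constants remain in the final list \cite{ken2}.

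For other ambient spaces there are theorems that reduce the codimension, due to Alencar, do Carmo and Tribuzy \cite{act}, Fetcu \cite{fetcu}, and Manfio, Reis and Vit\'orio \cite{mrv}. The one of Ferreira and Tribuzy \cite{ft} holds in all symmetric spaces. Torralbo and Urbano \cite{tu} gave a partial classification in $S^2\times S^2$ and $H^2\times H^2$. The survey \cite{mtv} poses the classification problem for homogeneous four-manifolds. Each of these works uses the special form of the ambient curvature.

We show that, apart from pseudo-umbilical surfaces, the behavior found by Chen and Yau and the behavior found by Kenmotsu are the only ones, whatever the ambient curvature is.

By a \emph{family with $d$ constants} we mean an analytic manifold $\cP$, an analytic distribution of corank $d$ on $\cP$, and an analytic map $\cP\to\Mb$. Its \emph{members} are the surfaces that are images of integral manifolds whose dimension equals the rank of the distribution. The distribution need not be integrable. At most one germ of such an integral manifold passes through a point of $\cP$, so they are locally parametrized by a subset of a $d$-dimensional transversal.

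\medskip
\noindent{\bf Main Theorem}\ {\it Let $\Mb$ be a real analytic Riemannian manifold of dimension $n\geq4$, and let $h>0$. There are countably many families, each with at most $5n-8$ constants, such that every PMC surface in $\Mb$ with $|H|=h$ has one of the following properties.
\begin{enumerate}
\item[\rm(i)] $n\geq5$ and the surface is pseudo-umbilical.
\item[\rm(ii)] Its universal covering is a constant mean curvature surface of a three-dimensional extrinsic sphere of $\Mb$.
\item[\rm(iii)] On an open dense subset it is locally a member of one of the families. Within this family it is determined by its third order jet at one point of that subset.
\end{enumerate}
If $\Mb$ is compact or locally homogeneous, finitely many families suffice.}
\medskip

Conversely, every three-dimensional extrinsic sphere whose mean curvature vector has length at most $h$ contains PMC surfaces with $|H|=h$ that depend on two arbitrary functions of one variable (Proposition 1). Thus in a four-manifold, the PMC equation has functional freedom exactly when there is a totally umbilical hypersurface of constant mean curvature.

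Locally homogeneous metrics and Einstein metrics are analytic (for the latter see \cite{dk}). So the theorem covers all symmetric spaces, all four-dimensional Thurston geometries and all Kaehler--Einstein surfaces. In the following cases, (ii) can be made explicit.

\medskip
\noindent{\bf Corollary}\ {\it Let $M$ be a PMC surface in $\Mb$ which, if $n\geq5$, is not pseudo-umbilical.
\begin{enumerate}
\item[\rm(a)] If $\Mb$ is locally symmetric, then $M$ satisfies {\rm(iii)}, or it satisfies {\rm(ii)} with an extrinsic sphere that is locally a real space form, $S^2\times\R$ or $H^2\times\R$, up to scale.
\item[\rm(b)] If $\Mb$ is a Kaehler--Einstein manifold of complex dimension two, then $M$ satisfies {\rm(iii)}, or it satisfies {\rm(ii)} with an extrinsic sphere that is locally a homogeneous space $\mathbb E(k,\tau)$.
\item[\rm(c)] If $n=4$ and the halves of the Weyl tensor satisfy $|W^+|\neq|W^-|$ everywhere, then $M$ satisfies {\rm(iii)}.
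\end{enumerate}}

Here $\mathbb E(k,\tau)$ fibers over a surface of constant curvature $k$ with constant bundle curvature $\tau$ \cite{daniel}, and $k=4\tau^2$ is allowed. Case (c) contains the complex projective and hyperbolic planes.

We comment on the scope of the theorem. It does not list the surfaces in (iii), and the bound $5n-8$ is not claimed to be sharp. In \S4 we show that every analytic metric on a surface occurs locally in (iii) for a suitable $\Mb$, and that (i) contains all minimal surfaces of codimension at least two. So in this generality neither class can be listed. We also show there that a generic metric has no PMC surface at all.

The idea of differentiating the Ricci equation twice comes from \cite{ken}, and our equation (\ref{Phi}) is the general form of equation (2.11) there. It turns out that this step needs neither a Kaehler structure nor a holomorphic differential, and that it degenerates only in one geometric situation. In that situation we construct the extrinsic sphere as an orbit of a system of vector fields, in the spirit of Cartan's existence theorem for totally geodesic submanifolds and its analogue \cite{pr}.

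\section{Consequences of the structure equations}

From now until the end of \S3, $\Mb$ is analytic and $x:M\to\Mb$ is a PMC surface with $|H|=h$. We write $\nb$, $\nabla$, $\np$ for the ambient, induced and normal connections, and $R(U,W)=[\nb_U,\nb_W]-\nb_{[U,W]}$. The second fundamental form is $\sigma$, $H=\frac12\,{\rm tr}\,\sigma$, and $K$ is the Gaussian curvature. All tensors, including $\la\,,\ra$, are extended complex multilinearly, and $|v|^2=\la v,\bar v\ra$.

\begin{lm}
The immersion $x$ is analytic in isothermal coordinates. A parallel normal field defined near a point extends to a parallel normal field on the universal covering of $M$.
\end{lm}

Proof. Let $z=u+iv$ be an isothermal coordinate and $\lambda=\la x_z,x_{\bar z}\ra$. Then
\[
\nb_{\bar z}x_z=\lambda H,\qquad \nb_zH=-h^2x_z-\lambda^{-1}\la\nb_zx_z,H\ra x_{\bar z}.
\]
Apply $\nb_{\bar z}$ to the second equation. The only third derivative of $x$ that appears is $\nb_{\bar z}\nb_zx_z=\nb_z(\lambda H)+R(x_{\bar z},x_z)x_z$. Hence, in analytic coordinates of $\Mb$, the map $U=(x,x_u,x_v,H)$ satisfies a system $\Delta U=\Psi(U,DU)$ with $\Psi$ analytic. Smooth solutions of analytic elliptic systems are analytic \cite{morrey}.

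Let a parallel normal field be given near a point of a coordinate disc. Parallel transport along the segments from this point defines an analytic normal field on the whole disc. It is parallel near the point, hence on the disc. So the field can be continued along every path, and the monodromy theorem applies. \eop

We call $x$ \emph{special} if the universal covering of $M$ has a parallel unit normal field $\nu$ such that the trace-free part of $\sigma$ takes its values in $\R\nu$. By Lemma 1, it is enough to find such a $\nu$ on some open set. When $n=4$, a pseudo-umbilical PMC surface is special: take $\nu$ orthogonal to $H$.

In the rest of this section $x$ is not pseudo-umbilical. We work locally on the open dense set where $A_H$ has two distinct eigenvalues. Put $e_3=H/h$, and let $e_1,e_2$ be orthonormal eigenvectors of $A_{e_3}$ with eigenvalues $h+q$ and $h-q$, where $q>0$. Let $F$ be the orthogonal complement of $e_1,e_2,e_3$, and let $v^F$ denote the component of $v$ in $F\otimes\C$. The bundle $F$ is parallel for $\np$. With $Z=(e_1-ie_2)/\sqrt2$ we can write
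\begin{equation}\label{sigma}
\sigma(Z,\Zb)=he_3,\qquad \sigma(Z,Z)=q(e_3+b),\qquad \nb_Ze_3=-hZ-q\Zb,
\end{equation}
where $b$ is a section of $F\otimes\C$. Define the function $\gamma$ by $\nabla_ZZ=\gamma Z$. Then $\nabla_{\Zb}Z=-\gb Z$, and
\begin{equation}\label{intr}
[Z,\Zb]=\gb Z-\gamma\Zb,\qquad K=-Z\gb-\Zb\gamma-2|\gamma|^2.
\end{equation}

Since $e_3$ is parallel, the Ricci equation gives
\[
(R(Z,\Zb)e_3)^\perp=\sigma(\Zb,A_{e_3}Z)-\sigma(Z,A_{e_3}\Zb)=-q^2(b-\bar b).
\]
Since $H$ is parallel, the Codazzi equation gives
\[
(R(\Zb,Z)Z)^\perp=(\nabla_{\Zb}\sigma)(Z,Z)=(\Zb q+2\gb q)(e_3+b)+q\np_{\Zb}b .
\]
We write these two equations and the Gauss equation as
\begin{align}
& b-\bar b=t_1,\label{ricci}\\
& \Zb\log q=-2\gb+t_2,\qquad \np_{\Zb}b=t_3,\label{codazzi}\\
& K=t_4.\label{gauss}
\end{align}
The expressions $t_1,\dots,t_8$ are collected in the Appendix. Note that $\bar t_1=-t_1$, and that $t_1$ does not involve $b$.

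We now regard the $t_j$ as objects that do not depend on the surface. Let $\cX$ be the analytic manifold of all
\[
s=(p,e_1,e_2,e_3,q,\eta),
\]
where $p\in\Mb$, the vectors $e_1,e_2,e_3\in T_p\Mb$ are orthonormal, $q>0$, and $\eta\in T_p\Mb$ is orthogonal to $e_1,e_2,e_3$. Its dimension is $5n-8$. On $\cX$ we define $Z$ and $F$ as above, $t_1$ by the formula in the Appendix, and
\[
b=\eta+t_1/2 .
\]
Then $t_2,t_4$ are analytic functions on $\cX$, and $t_1,t_3$ are analytic sections of $F\otimes\C$. Let $D$ be the connection on $F\to\cX$ obtained by projecting the pull-back of $\nb$. By (\ref{ricci}), the surface lifts to a map $s:M\to\cX$ with $\eta={\rm Re}\,b$. The pull-back of $D$ by this lift is $\np$.

A complex tangent vector of $\cX$ is given by the velocities $p'$ and $q'$, by covariant derivatives $Z',\Zb',e_3'$ that preserve the products of these three vectors, and by $(\eta')^F$. Because $\bar b=\eta-t_1/2$ and $t_1$ does not depend on $\eta$, we may prescribe $(\bar b')^F$ instead of $(\eta')^F$. So the following table defines two analytic complex vector fields $X$ and $V$ on $\cX$:
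\[
\begin{array}{c|cccccc}
 & p' & Z' & \Zb' & e_3' & q' & (\bar b')^F\\ \hline
X & Z & q(e_3+b) & he_3 & -hZ-q\Zb & q\bar t_2 & \bar t_3\\
V & 0 & Z & -\Zb & 0 & -2q & 0
\end{array}
\]
By (\ref{sigma}), the definition of $\gamma$, and the conjugate of (\ref{codazzi}), the lift satisfies
\begin{equation}\label{lift}
ds(Z)=X+\gamma V,\qquad ds(\Zb)=\bar X+\gb\bar V .
\end{equation}
The field $V$ fixes $p$, $e_3$, $F$ and $\bar b$, and only rescales $Z$, $\Zb$ and $q$. Using $b=\bar b+t_1$, we read off from the Appendix that
\begin{equation}\label{V}
\begin{aligned}
&D_Vt_1=D_{\bar V}t_1=4t_1,\qquad D_Vb=4t_1,\\
&Vt_2=3t_2,\qquad D_Vt_3=3t_3-4t_2t_1 .
\end{aligned}
\end{equation}

Differentiating (\ref{ricci}) in the direction $Z$ gives the derivative of $b$ that is missing from the Codazzi equation:
\begin{equation}\label{w}
\np_Zb=w,\qquad\mbox{where}\quad w=t_5+4\gamma t_1 .
\end{equation}

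\begin{lm}
The function $\gamma$ satisfies
\begin{align}
&\Zb\gamma=B:=-|\gamma|^2-t_2\gamma+\bar t_2\gb+t_6,\label{B}\\
&\Phi:=-16|\gamma|^2t_1+4\gamma\bar t_5+\gb t_7+t_8=0.\label{Phi}
\end{align}
\end{lm}

Proof. Apply $[Z,\Zb]=\gb Z-\gamma\Zb$ to $\log q$. By (\ref{codazzi}),
\[
-2Z\gb+Zt_2+2\Zb\gamma-\Zb\bar t_2=\gb\bar t_2-\gamma t_2 .
\]
By (\ref{lift}) and (\ref{V}), $Zt_2=Xt_2+3\gamma t_2$. Hence
\[
\Zb\gamma-Z\gb=\tfrac12(\bar X\bar t_2-Xt_2)+2\gb\bar t_2-2\gamma t_2 .
\]
By (\ref{intr}) and (\ref{gauss}), $\Zb\gamma+Z\gb=-t_4-2|\gamma|^2$. Adding these two equations gives (\ref{B}).

Next, (\ref{codazzi}) and (\ref{lift})--(\ref{B}) give
\begin{align*}
\np_Z\np_{\Zb}b&=D_Xt_3+\gamma(3t_3-4t_2t_1),\\
\np_{\Zb}\np_Zb&=D_{\bar X}t_5+\gb D_{\bar V}t_5+4Bt_1+4\gamma D_{\bar X}t_1+16|\gamma|^2t_1,\\
\np_{[Z,\Zb]}b&=\gb t_5+4|\gamma|^2t_1-\gamma t_3 .
\end{align*}
The first line minus the other two is $R^\perp(Z,\Zb)b$. This vector lies in $F\otimes\C$, and by the Ricci equation it equals
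\[
(R(Z,\Zb)b)^F+q^2\bigl(|b|^2b-\la b,b\ra\bar b\bigr).
\]
Insert the expression for $B$ and collect terms. The coefficient of $|\gamma|^2$ is $(4-16-4)t_1$. The coefficient of $\gamma$ is $4(t_3-D_{\bar X}t_1)=4\bar t_5$. The remaining terms are $\gb t_7+t_8$, by the definitions of $t_7$ and $t_8$. \eop

We regard $w$, $B$ and $\Phi$ as defined on $\cX\times\C$, with $\gamma$ the coordinate on $\C$. The point of Lemma 2 is the identity
\begin{equation}\label{key}
\frac{\partial\Phi}{\partial\gamma}=4\bar t_5-16\gb t_1=4\bar w .
\end{equation}
It says that (\ref{Phi}) is a nontrivial condition on $\gamma$ wherever $\np_Zb\neq0$.

\begin{thm}
There are two families, with $5n-8$ and $5n-10$ constants, such that every PMC surface with $|H|=h$ that is neither pseudo-umbilical nor special satisfies {\rm(iii)} for one of them.
\end{thm}

Proof. In any local analytic orthonormal frame of $M$, the vector $b$ is the quotient of $\sigma(Z,Z)^F$ by $\la\sigma(Z,Z),e_3\ra$, and both are analytic. Hence each of $w=\np_Zb$ and $t_1=b-\bar b$ either vanishes identically or is nonzero on an open dense subset of $M$. This does not depend on the choice of $e_1,e_2$. There are three cases.

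Suppose that $w\not\equiv0$. Differentiate (\ref{Phi}) in the direction $Z$. By (\ref{lift}), (\ref{key}) and $Z\gb=\bar B$,
\[
4(Z\gamma)\bar w+D_X\Phi+\gamma D_V\Phi+\bar B\,\frac{\partial\Phi}{\partial\gb}=0 .
\]
Where $w\neq0$, we take the product with $w$ and obtain
\[
Z\gamma=A:=-\frac1{4|w|^2}\Bigl\la D_X\Phi+\gamma D_V\Phi+\bar B\,\frac{\partial\Phi}{\partial\gb},\,w\Bigr\ra .
\]
The function $A$ is analytic on $\cP_1=\{w\neq0\}\subset\cX\times\C$. The real and imaginary parts of
\[
X+\gamma V+A\,\frac{\partial}{\partial\gamma}+\bar B\,\frac{\partial}{\partial\gb}
\]
project to independent vectors of $\Mb$, so they span a plane field on $\cP_1$. Its corank is $5n-8$, and $(s,\gamma)$ is an integral surface of it.

Suppose that $w\equiv0$ and $t_1\not\equiv0$. Where $t_1\ne0$, (\ref{w}) gives
\[
\gamma=\gamma_0:=-\frac{\la t_5,\bar t_1\ra}{4|t_1|^2}.
\]
So $s$ is an integral surface of the plane field spanned by the real and imaginary parts of $X+\gamma_0V$ on $\cP_2=\{t_1\neq0\}\subset\cX$. Its corank is $5n-10$.

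In both cases, this holds for every choice of the signs of $e_1$ and $e_2$. Once they are chosen, the second order jet at a point determines $s$, and the third order jet determines $\gamma$ by (\ref{codazzi}). So two surfaces of the same case with the same third order jet have lifts through a common point, and they coincide near it.

Finally, suppose that $w\equiv0$ and $t_1\equiv0$. Then $b$ is real and $\np_Zb=0$, so $b$ is parallel. The field $\nu=(e_3+b)/|e_3+b|$ is parallel, and (\ref{sigma}) shows that $x$ is special. \eop

\section{Proof of the main theorem}

It remains to study special surfaces. Their first derivatives of $\nu$ and $H$ are those of a surface in a three-dimensional extrinsic sphere, but such a sphere need not exist. The flat PMC tori of the complex projective plane are an example.

Let $x$ be special, and replace $M$ by its universal covering. Put $\kappa=\la H,\nu\ra$ and $\mu=H-\kappa\nu$. Then $\kappa$ is constant, $\mu$ is parallel, and for tangent vectors $U,W$,
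\begin{equation}\label{special}
\sigma(U,W)=\la A_\nu U,W\ra\nu+\la U,W\ra\mu,\qquad \nb_U\mu=-|\mu|^2U .
\end{equation}

Let $\cY$ be the analytic manifold of all
\[
y=(p,f_1,f_2,f_3,\mu,\kappa),
\]
where $f_1,f_2,f_3\in T_p\Mb$ are orthonormal, $\mu\in T_p\Mb$ is orthogonal to $E={\rm span}(f_1,f_2,f_3)$, and $\kappa\in\R$ satisfies $\kappa^2+|\mu|^2=h^2$. Its dimension is $5n-9$, and its fibers over $\Mb$ are compact. We define vector fields $B_i$ and $L_{ij}$ $(1\leq i,j\leq3,\ i<j$ for $L_{ij})$ on $\cY$ by
\begin{align*}
B_i:&\quad p'=f_i,\quad f_k'=\delta_{ik}\mu,\quad \mu'=-|\mu|^2f_i,\\
L_{ij}:&\quad f_i'=f_j,\quad f_j'=-f_i .
\end{align*}
Primes on vectors are covariant derivatives, and the derivatives not shown are zero. These six fields are everywhere independent. The $L_{ij}$ generate the free action of $SO(3)$ that rotates the frame. Under this action the $B_i$ transform like the $f_i$. In particular, each $[L_{ij},B_k]$ is a combination of $B_1,B_2,B_3$, and $[L_{13},B_1]=\pm B_3$. Put
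\[
X_1=B_1+\kappa L_{13},\qquad X_2=B_2+\kappa L_{23}.
\]

Let $\widehat M$ be the bundle of oriented orthonormal frames $(f_1,f_2)$ of $M$. It is connected, and $f_3=\nu$ defines an analytic immersion $\widehat M\to\cY$. Write $A_\nu f_1=(\kappa+a_1)f_1+a_2f_2$. By (\ref{special}), the tangent space of $\widehat M$ is spanned by
\begin{equation}\label{tangent}
L_{12},\qquad X_1+a_1L_{13}+a_2L_{23},\qquad X_2+a_2L_{13}-a_1L_{23}.
\end{equation}

Consider the analytic function on $\cY$
\[
g_0=\bigl|(R(f_1,f_2)f_1)^{E^\perp}\bigr|^2+|R(f_1,f_2)\mu|^2 .
\]
It vanishes on $\widehat M$. Indeed, the first formula of (\ref{special}) shows that $\nabla\sigma$ has values in $\R\nu$, so the first term is zero by the Codazzi equation. The second formula of (\ref{special}) gives $R(U,W)\mu=0$, because $|\mu|$ is constant and $\nb$ has no torsion.

By a \emph{word of length $k$} we mean a function $Y_1\cdots Y_kg_0$, where each $Y_j$ is one of the five fields
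\begin{equation}\label{five}
X_1,\quad X_2,\quad L_{12},\quad L_{13},\quad L_{23}.
\end{equation}
The involutions $f_2\mapsto-f_2$ and $(f_3,\kappa)\mapsto(-f_3,-\kappa)$ preserve $g_0$, and they preserve each of these fields up to sign. So whether a word vanishes on $\widehat M$ does not depend on the orientation of $M$ or on the sign of $\nu$.

\begin{lm}
Either all words vanish on $\widehat M$, or there is a word $g$ that vanishes on $\widehat M$ while $(L_{13}g)^2+(L_{23}g)^2$ does not vanish identically there. If $x(M)$ meets a compact set $C\subset\Mb$, then the length of $g$ can be bounded in terms of $C$ and $h$ only.
\end{lm}

Proof. Let $g$ vanish on $\widehat M$. Then the fields (\ref{tangent}) annihilate $g$ along $\widehat M$. If $L_{13}g$ and $L_{23}g$ vanish on $\widehat M$, it follows that the derivatives of $g$ by all five fields (\ref{five}) vanish there. Hence, if no word of length at most $k$ has the second property in the lemma, induction shows that all words of length at most $k+1$ vanish on $\widehat M$. This proves the first assertion.

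The ring of germs of analytic functions at a point $y\in\cY$ is Noetherian. So there are an integer $k_y$ and a neighborhood $U_y$ of $y$ on which every word of length $k_y+1$ is a linear combination, with analytic coefficients, of words of length at most $k_y$. By the Leibniz rule, the same then holds on $U_y$ for all longer words. Cover the compact part of $\cY$ over $C$ by finitely many $U_y$, and let $k$ be the largest of the corresponding $k_y$. If the words of length at most $k$ vanish on $\widehat M$, then all words vanish on a nonempty open subset of $\widehat M$, hence on $\widehat M$. Otherwise we can choose $g$ of length at most $k$. \eop

\begin{lm}
If all words vanish on $\widehat M$, then $M$ is a surface of constant mean curvature $\kappa$ in a three-dimensional extrinsic sphere.
\end{lm}

Proof. Let $\mathcal N\subset\cY$ be the common zero set of all words. Along an integral curve of one of the fields (\ref{five}) that starts in $\mathcal N$, every word is an analytic function with zero Taylor series. Hence $\mathcal N$ is invariant under the flows of these fields.

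Let $y\in\widehat M$, and let $\cO\subset\mathcal N$ be the set of points that can be reached from $y$ by these flows. By the orbit theorem \cite{nagano,sussmann}, $\cO$ is a connected immersed submanifold of $\cY$, and the fields (\ref{five}) and their flows restrict to it. So $B_1$, $B_2$ and $B_3=\pm[L_{13},B_1]$ are tangent to $\cO$, and $SO(3)$ acts on $\cO$.

Since $g_0=0$ on $\cO$ and $\cO$ is $SO(3)$-invariant, at each of its points we have
\[
R(U,W)\mu=0,\qquad R(U,W)U\in E\qquad(U,W\in E).
\]
Thus the trilinear map $(U,W,T)\mapsto(R(U,W)T)^{E^\perp}$ on $E$ is alternating. By the first Bianchi identity it is zero, that is, $R(E,E)E\subset E$.

We compute $[B_i,B_j]$ from the definition of $B_i$ and from $\nb_{[B_i,B_j]}=[\nb_{B_i},\nb_{B_j}]-R(f_i,f_j)$. The result is $p'=0$, $\kappa'=0$ and
\[
f_k'=|\mu|^2(\delta_{ik}f_j-\delta_{jk}f_i)-R(f_i,f_j)f_k,\qquad \mu'=-R(f_i,f_j)\mu .
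\]
On $\cO$ this is an infinitesimal rotation of $E$ that fixes $\mu$, so it is a combination of the $L_{kl}$. Therefore the six fields $B_i,L_{ij}$ span an involutive distribution on $\cO$. Its leaves are invariant under the flows of (\ref{five}). So $\cO$ is a single leaf, and $\dim\cO=6$.

Put $S=\cO/SO(3)$. The projection to $\Mb$ induces an immersion of $S$ with tangent spaces $E$. A local section of $\cO\to S$ gives an orthonormal frame $f_1,f_2,f_3$ on $S$, and the differential of the section maps $f_i$ to $B_i$ modulo the $L_{kl}$. Hence
\[
\nb_{f_i}f_k\equiv\delta_{ik}\mu\pmod E,\qquad \nb_{f_i}\mu=-|\mu|^2f_i .
\]
So $S$ is an extrinsic sphere with mean curvature vector $\mu$.

By (\ref{tangent}), a curve in $\widehat M$ that starts at $y$ solves an ordinary differential equation whose right hand side is a time-dependent combination of the fields (\ref{five}). For short curves the same equation can be solved in $\cO$, and the two solutions agree. Applying this to the rays of a chart at $y$, we see that a neighborhood of $y$ in $\widehat M$ maps smoothly into $\cO$. This holds at every point of the connected manifold $\widehat M$, so all of $\widehat M$ maps into one orbit. Thus $x$ factors through $S$. In $S$ it has unit normal $\nu$ and mean curvature $\kappa$. \eop

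\begin{thm}
To each word there corresponds a family with $5n-12$ constants, such that every special PMC surface with $|H|=h$ either satisfies {\rm(ii)} or, on an open dense subset, is locally a member of one of these families. In the second case it is determined within the family by its tangent plane, $H$ and $\R\nu$ at one point of that subset. If $\Mb$ is compact or locally homogeneous, finitely many words suffice.
\end{thm}

Proof. For a word $g$, let $\cP_g\subset\cY$ be the open set where $(L_{13}g)^2+(L_{23}g)^2>0$. On $\cP_g$ the linear system
\begin{equation}\label{linear}
\begin{aligned}
X_1g+a_1L_{13}g+a_2L_{23}g&=0,\\
X_2g+a_2L_{13}g-a_1L_{23}g&=0
\end{aligned}
\end{equation}
has a unique solution $(a_1,a_2)$, which is analytic. With this solution, the fields (\ref{tangent}) span a distribution of rank $3$ and corank $5n-12$ on $\cP_g$. This is the family attached to $g$.

If all words vanish on $\widehat M$, then (ii) holds by Lemma 4. Otherwise take $g$ as in Lemma 3. The part of $\widehat M$ in $\cP_g$ is open and dense. Since $g=0$ on $\widehat M$, the functions $a_1,a_2$ of the surface satisfy (\ref{linear}). So this part of $\widehat M$ is an integral manifold of the distribution. It is locally determined by one of its points, and hence by the data in the statement.

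For compact $\Mb$, the last assertion is contained in Lemma 3. Words are invariant under local isometries of $\Mb$. So in the locally homogeneous case, the bound given by Lemma 3 for one point is valid for all points. \eop

\noindent{\bf Proof of the Main Theorem}\quad We take the families of Theorems 1 and 2. Suppose that (i) does not hold. If $x$ is pseudo-umbilical, then $n=4$ and $x$ is special, with $\nu$ orthogonal to $H$. If $x$ is neither pseudo-umbilical nor special, Theorem 1 applies. If $x$ is special and not pseudo-umbilical, then $\R\nu$ is spanned by the trace-free part of $\sigma$ on the open dense set where $q>0$. So in both special cases the second order jet determines $\R\nu$, and Theorem 2 gives (ii) or (iii). \eop

We turn to the converse for (ii).

\begin{prop}
Let $S$ be a three-dimensional extrinsic sphere of $\Mb$ whose mean curvature vector $\mu$ satisfies $|\mu|\leq h$. Every surface in $S$ with constant mean curvature $\kappa=(h^2-|\mu|^2)^{1/2}$ is a PMC surface of $\Mb$ with $|H|=h$. These surfaces depend locally on two arbitrary analytic functions of one variable, and none of them is determined by a jet of finite order.
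\end{prop}

Proof. Let $\nu$ be the unit normal of the surface in $S$. For a vector $U$ tangent to the surface, $\nb_U\nu=\nabla^S_U\nu$ and $\nb_U\mu=-|\mu|^2U$ are tangent to the surface. So $H=\kappa\nu+\mu$ is parallel.

The geodesics of $S$ from a point are the projections of integral curves of the analytic fields $\sum c_iB_i$, $c\in\R^3$. Hence $S$ is analytic. In analytic coordinates of $S$, a graph $z=z(u,v)$ has mean curvature $\kappa$ when $z$ satisfies a quasilinear analytic elliptic equation of second order. By the Cauchy--Kovalevskaya theorem, $z(u,0)$ and $z_v(u,0)$ are arbitrary analytic functions. Changing them by functions that vanish to a high order at $u=0$ changes the surface but not a given jet at the origin. \eop

\noindent{\bf Proof of the Corollary}\quad Let $S$ be a three-dimensional extrinsic sphere with mean curvature vector $\mu$.

(a) The structure of extrinsic spheres in symmetric spaces is due to Chen \cite{chen2}; we prove what we need. If $\mu=0$, then $S$ is a locally symmetric three-manifold, so it is one of the spaces listed. Let $\mu\neq0$. As in (\ref{special}), $R(U,W)\mu=0$ for $U,W$ tangent to $S$. Take $U,W$ orthonormal and differentiate in the direction $W$. Since $\nb R=0$, we get
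\[
R(U,\mu)\mu=|\mu|^2R(U,W)W .
\]
So all tangent planes of $S$ that contain $U$ have the same sectional curvature in $\Mb$. Any two tangent planes at a point have a line in common. By the Gauss equation and Schur's theorem, $S$ has constant curvature.

(b) Let $N$ be a unit normal of $S$, so that $\nb_UN=-\tau U$ with $\tau$ constant. The unit tangent field $\zeta=JN$ satisfies $\nabla^S_U\zeta=-\tau(JU)^\top$. Hence $\zeta$ is a Killing field, and $S$ fibers locally over a surface with constant bundle curvature $\pm\tau$. If $k$ is the Gaussian curvature of the base, the scalar curvature of $S$ is $2k-2\tau^2$. It is constant by the Gauss equation, because $\Mb$ is Einstein. So $k$ is constant and $S$ is locally $\mathbb E(k,\tau)$.

(c) By the Codazzi equation, $\la R(U,W)T,N\ra=0$ for $U,W,T$ tangent and $N$ normal to $S$. So the reflection of $T_p\Mb$ in $T_pS$ preserves the curvature tensor at $p$. It reverses the orientation, and therefore $|W^+|=|W^-|$ at $p$. Thus $S$ does not exist, and (ii) is impossible. \eop

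\section{Examples and generic metrics}

We first show that (iii) puts no restriction on the induced metric. Let $ds^2$ be any analytic metric on a disc $M$. Choose analytic fields of symmetric endomorphisms $A_1,A_2$ with ${\rm tr}A_1=2h$, ${\rm tr}A_2=0$ and $[A_1,A_2]\neq0$. On a neighborhood of $M\times\{0\}$ in $M\times\R^2$, consider the metric
\[
ds^2\bigl((I-2y_1A_1-2y_2A_2)\,\cdot\,,\,\cdot\,\bigr)+dy_1^2+dy_2^2 .
\]
Along $M\times\{0\}$, the fields $\partial/\partial y_j$ are parallel unit normals with shape operators $A_j$. So this is a PMC surface with $|H|=h$. Its shape operators do not commute, so it does not satisfy (ii).

Next, let $(S,g)$ be any analytic Riemannian manifold of dimension at least four. In $\R\times S$ with the metric $dt^2+e^{-2ht}g$, the hypersurface $t=0$ is an extrinsic sphere of mean curvature $h$. Every minimal surface of $S$ is then a pseudo-umbilical PMC surface, so it occurs in (i).

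Finally, we show that for most metrics all three classes are empty. The argument works for submanifolds of any dimension other than curves and hypersurfaces. The analogous statement for totally geodesic submanifolds is due to Murphy and Wilhelm \cite{mw}; see also Lytchak and Petrunin \cite{lp}.

\begin{thm}
Let $\Mb$ be a smooth manifold of dimension $n\geq4$. There is a set of Riemannian metrics on $\Mb$, open and dense in the Whitney $C^\infty$ topology, for which no submanifold of dimension $m$ with $2\leq m\leq n-2$ has nonzero parallel mean curvature vector, even locally.
\end{thm}

Proof. It is enough to treat one $m$. Let $J_k$ be the space of $k$-jets at $0$ of metrics on $\R^n$. Let $\mathcal B_k\subset J_k$ consist of the jets for which some $m$-dimensional submanifold through $0$ satisfies
\begin{equation}\label{formal}
H(0)\neq0,\qquad\mbox{the $(k-2)$-jet of $\np H$ at $0$ is zero.}
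\end{equation}
Let $\mathcal A_k\subset\mathcal B_k$ be the semialgebraic set of jets for which $M_0=\R^m\times\{0\}$ satisfies (\ref{formal}).

Take the orthonormal normal frame of $M_0$ given by the Gram--Schmidt process. In this frame, $H$ is a function with values in $\R^{n-m}$ and $\np=d+\omega$. Add to the metric a symmetric tensor $u$ that vanishes along $M_0$. For tangent vectors $U,W$ and normal fields $\nu,\nu'$, this changes $\la\sigma(U,W),\nu\ra$ by $-\frac12(\nb_\nu u)(U,W)$, and it changes $\la\np_U\nu,\nu'\ra$ by
\[
\tfrac12\bigl((\nb_\nu u)(U,\nu')-(\nb_{\nu'}u)(U,\nu)\bigr).
\]
The normal derivative of $u$ along $M_0$ is arbitrary. Hence the map from $J_k$ to the $(k-1)$-jets of the pair $(H,\omega)$ is a submersion.

Write $H=\rho\xi$ with $\rho>0$ and $|\xi|=1$. Then (\ref{formal}) says that $d\rho=0$ and $\omega\xi=-d\xi$ to order $k-2$. The form $\omega\xi$ is an arbitrary $1$-form with values in $\xi^\perp$. Therefore
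\[
{\rm codim}\,\mathcal A_k=\binom{m+k-1}{m}-1+m(n-m-1)\binom{m+k-2}{m}.
\]

Any submanifold through $0$ is locally the graph of a map $\varphi$ over a coordinate $m$-plane. The change of coordinates that straightens the graph acts on $J_k$ polynomially through the $(k+1)$-jet of $\varphi$. So $\mathcal B_k$ is semialgebraic, and
\begin{align*}
{\rm codim}\,\mathcal B_k&\geq{\rm codim}\,\mathcal A_k-(n-m)\binom{m+k+1}{m}\\
&=(m-1)(n-m-1)\frac{k^m}{m!}+O(k^{m-1}).
\end{align*}
Fix $k$ so that this exceeds $n$. The closure of $\mathcal B_k$ has the same dimension as $\mathcal B_k$, and it is invariant under changes of coordinates. So it defines a closed subset of the bundle of $k$-jets of metrics on $\Mb$, which is locally a finite union of submanifolds of codimension greater than $n$. The metrics whose $k$-jets avoid this subset form an open set, and it is dense by Thom's jet transversality theorem \cite{gg}. \eop

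\section{Appendix}

The following are analytic functions, or analytic sections of $F\otimes\C$, on $\cX$. Here $b=\eta+t_1/2$. The fields $X$ and $V$ of \S2 involve only $t_1,t_2,t_3$.
\begin{align*}
t_1&=-q^{-2}\,(R(Z,\Zb)e_3)^F,\\
t_2&=q^{-1}\la R(\Zb,Z)Z,e_3\ra,\\
t_3&=q^{-1}(R(\Zb,Z)Z)^F-t_2\,b,\\
t_4&=\la R(e_1,e_2)e_2,e_1\ra+h^2-q^2(1+|b|^2),\\
t_5&=\bar t_3+D_Xt_1,\\
t_6&=-\tfrac12t_4+\tfrac14(\bar X\bar t_2-Xt_2),\\
t_7&=-D_{\bar V}t_5-t_5-4\bar t_2t_1,\\
t_8&=D_Xt_3-D_{\bar X}t_5-4t_6t_1-(R(Z,\Zb)b)^F-q^2\bigl(|b|^2b-\la b,b\ra\bar b\bigr).
\end{align*}
In a real space form, $t_1=t_2=t_3=t_5=0$ and $g_0=0$. Then every PMC surface that is not pseudo-umbilical is special, and Lemma 4 gives back the three-dimensional extrinsic sphere of Chen and Yau.

\end{document}
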